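\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{rem}[theo]{{\sc Remark}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of log-scale equidistribution]{A short proof of log-scale equidistribution of zeros of quantum ergodic eigensections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Zelditch proved that almost all eigensections of a quantized symplectic map with polynomial decay of correlations have equidistributed zeros in balls of radius $(\log N)^{-\gamma}$, where $\gamma<1/(6m)$ and $m$ is the complex dimension. We give a short proof based on H\"ormander's $L^2$ estimate and the sub-mean value inequality. It uses no kernel asymptotics, no stationary phase and no compactness theorem for plurisubharmonic functions. It also gives a larger range of $\gamma$, and an asymptotic formula for the mass that is uniform over all balls.
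\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the distribution, in shrinking balls, of the zeros and masses of eigensections of quantum maps. Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of complex dimension $m$, and $(L,h)$ is a Hermitian holomorphic line bundle with curvature form $c_1(h)=\omega$. We write $dV$ for the multiple of $\omega^m$ with total mass one, and $\Vol$ for the corresponding measure. A symplectic diffeomorphism $\chi$ of $M$ that lifts to the pre-quantum circle bundle gives rise to unitary operators
\[
U_{\chi,N}\colon H^0(M,L^N)\to H^0(M,L^N),
\]
whose definition is recalled in Section~\ref{sec:QUANT}. For each $N$, fix an orthonormal basis $s^N_1,\dots,s^N_{d_N}$ of eigensections of $U_{\chi,N}$. Each eigensection has a zero current $[Z_{s^N_j}]$ and a probability measure
\[
d\mu^N_j:=\|s^N_j\|^2_{h^N}\,dV,
\]
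called its mass. A set $\Gamma$ of pairs $(N,j)$ has \emph{density one} if $\#\{j:(N,j)\in\Gamma\}/d_N\to1$ as $N\to\infty$.

When $\chi$ is ergodic, $\mu_j^N\to dV$ along a set of density one \cite{Z97}, and it follows that $N^{-1}[Z_{s_j^N}]\to\omega$ along that set \cite{NV98,ShZ99}. Chang and Zelditch \cite{CZ} showed that, if $\chi$ mixes at a polynomial rate, the zeros remain equidistributed in balls whose radius is a small negative power of $\log N$. Our aim is to prove their theorem by elementary means.

\subsection{Statement of main results}

The dynamical hypothesis is that of \cite{CZ}: for some $\beta\in(0,1)$, $c_1>0$ and $c_2>1$,
\begin{equation}\label{DECAY}
\left|\int_M (g\circ\chi^t)f\,dV-\int_M f\,dV\int_M g\,dV\right|
\le c_1(1+|t|)^{-c_2}\|f\|_{C^{0,\beta}}\|g\|_{C^{0,\beta}}
\end{equation}
for all $t\in\mathbb Z$ and $f,g\in C^{0,\beta}(M)$. Their other hypothesis, an exponential bound on the derivatives of $\chi^t$, holds for every smooth diffeomorphism. We work at the scale
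\begin{equation}\label{SCALE}
\epsilon_N:=(\log N)^{-\gamma},\qquad 0<\gamma<\frac1{4m+2\beta}.
\end{equation}
Since $\beta<1\le m$, this range strictly contains the range $0<\gamma<1/(6m)$ of \cite{CZ}.

\subsubsection{Equidistribution of zeros}

Given $p\in M$, choose K\"ahler normal coordinates $z$ centered at $p$. In these coordinates
\begin{equation}\label{NORMAL}
\omega=\omega_0^p+O(|z|^2),\qquad \omega^p_0:=\frac{i}{2\pi}\ddbar|z|^2 .
\end{equation}
For small $\epsilon$, the dilation $D^p_\epsilon(z)=\epsilon z$ maps the unit ball $\B\subset\C^m$ into the chart.

\begin{maintheo}\label{theo:ZERO}
Suppose that $\chi$ is quantizable and satisfies \eqref{DECAY}, and let $\epsilon_N$ be as in \eqref{SCALE}. There is a set $\Gamma$ of density one such that, for every $p\in M$,
\[
\frac1{N\epsilon_N^2}\,D^{p*}_{\epsilon_N}\big[Z_{s^N_j}\big]\longrightarrow\omega_0^p
\qquad\text{as }N\to\infty,\ (N,j)\in\Gamma,
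\]
weakly as currents on $\B$.
\end{maintheo}

For $\gamma<1/(6m)$ this is \cite[Theorem~1]{CZ}.\footnote{In the statement given there, the formula for the flat form $\omega^p_0$ contains a misprinted logarithm. The form \eqref{NORMAL} is the one that appears in the proof.}

\subsubsection{Equidistribution of mass}

We deduce Theorem~\ref{theo:ZERO} from the following statement about the geodesic balls $B(p,\epsilon_N)$.

\begin{maintheo}\label{theo:MASS}
Under the hypotheses of Theorem~\ref{theo:ZERO}, there is a set $\Gamma$ of density one such that
\[
\sup_{p\in M}\left|\frac{\mu^N_j(B(p,\epsilon_N))}{\Vol(B(p,\epsilon_N))}-1\right|\longrightarrow0
\qquad\text{as }N\to\infty,\ (N,j)\in\Gamma.
\]
\end{maintheo}

This strengthens \cite[Theorem~2]{CZ}, where the ratio is bounded between two positive constants. If \eqref{DECAY} holds for arbitrarily small $\beta$, then every $\gamma<1/(4m)$ is allowed, and we also recover the asymptotics for a fixed center in \cite[Proposition~3]{CZ}.

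\subsubsection{Quantum variances}

Write $\mu(f)=\int f\,d\mu$, $\bar f=\int f\,dV$ and $\|f\|_{\Lip}=\|f\|_\infty+\Lip(f)$, where $\Lip(f)$ is the Lipschitz constant. Theorem~\ref{theo:MASS} rests in turn on a version of \cite[Theorem~4]{CZ} for Lipschitz functions.

\begin{maintheo}\label{theo:VAR}
Suppose that $\chi$ is quantizable and satisfies \eqref{DECAY}. There is a constant $C$ such that, for all large $N$ and all real Lipschitz functions $f$ on $M$,
\[
\vcal_N(f):=\frac1{d_N}\sum_{j=1}^{d_N}\big|\mu^N_j(f)-\bar f\,\big|^2
\le C\left(\frac{\|f\|^2_{C^{0,\beta}}}{\log N}+\frac{\|f\|^2_{\Lip}}{N^{1/2}}\right).
\]
\end{maintheo}

\subsection{Relation to earlier work}

The passage from variances to masses to zeros is that of \cite{CZ}, which builds on the Riemannian results of Han \cite{H15} and Hezari--Rivi\`ere \cite{HR16}. Averaging over logarithmically long times is due to Zelditch \cite{Z94} and Schubert \cite{Sc06,Sc08}. We use no result of these papers, and we simplify each of the three steps.

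\begin{itemize}
\item The variance bound in \cite{CZ} depends on a long time Egorov theorem, proved by complex stationary phase for a product of six Szeg\H{o} kernels. We need only that each $\mu^N_j$ is almost invariant under $\chi$, a point of view that goes back to Shnirelman \cite{Sh74}. This follows in a few lines from H\"ormander's estimate (Appendix~\ref{sec:INV}). Using that estimate to bound the non-holomorphic part of a product $fs$ is a familiar device in the theory of Toeplitz and Hankel operators.

\item In \cite{CZ} an exceptional set is removed for each ball of a cover, and the union bound costs a factor equal to the number of balls. We apply the variance bound to a partition of unity with random signs. By the usual orthogonality of signs, this treats all the balls at once and without that loss.

\item In \cite{CZ}, as in \cite{ShZ99}, zeros are handled by contradiction, using compactness of plurisubharmonic functions and Hartogs' lemma. We apply the sub-mean value inequality at one point in each small ball (Lemma~\ref{lem:LOG}). The closest precedent is the effective criterion of Lester--Matom\"aki--Radziwi\l\l{} \cite[Theorem~2.1]{LMR} for modular forms. It has a hypothesis of the same kind and is proved with Cartan's lemma. Those authors also point to unpublished ideas of Borichev and Sodin for improving its error term.
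\end{itemize}

We do not claim that the range \eqref{SCALE} is optimal. For hyperbolic automorphisms of the two-dimensional torus, Han \cite{H20} shows by using their special structure that the critical exponent for the mass is $1/2$.

\section{Background}

From now on $N$ is large. The letters $C,c$ denote positive constants that may depend on the geometric data, on $\chi$ and its quantization, and on the exponents. They do not depend on $N$, on the section, or on the center and radius of a ball, unless we say so.

\subsection{Complex geometry}

If $e_L$ is a local holomorphic frame and $\|e_L\|_h^2=e^{-\phi}$, then $\omega=\frac{i}{2\pi}\ddbar\phi$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(M,L^N)$ defined by $h^N$ and $dV$, linear in the first variable. Let $\Pi_N$ be the orthogonal projection onto $H^0(M,L^N)$. Uniformly in $p$, small balls satisfy
\begin{equation}\label{VOL}
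\Vol(B(p,t))=c_0t^{2m}(1+O(t^2))
\end{equation}
with a constant $c_0>0$. We quote three classical results, all of which can be found in \cite{De}.

\begin{itemize}
\item \emph{Dimension growth:} $d_N\ge cN^m$.

\item \emph{The Poincar\'e--Lelong formula:} for nonzero $s\in H^0(M,L^N)$,
\begin{equation}\label{PL}
[Z_s]=N\omega+\frac i{2\pi}\ddbar\log\|s\|^2_{h^N}.
\end{equation}

\item \emph{H\"ormander's estimate} \cite{Ho65}: if $u\in L^2(M,L^N)$ and $\dbar u\in L^2$, then
\begin{equation}\label{HORM}
\|u-\Pi_Nu\|_{L^2}\le CN^{-1/2}\|\dbar u\|_{L^2}.
\end{equation}
This is \cite[Chapter~VIII, Theorem~6.1]{De} for the bundle $L^N\otimes K_M^{-1}$, whose curvature is at least $N\omega/2$. Note that $u-\Pi_Nu$ is the solution of $\dbar v=\dbar u$ with least norm.
\end{itemize}

\subsection{Quantized symplectic maps}\label{sec:QUANT}

Let $X$ be the unit circle bundle of $L^*$. Sections of $L^N$ are identified with functions on $X$ of weight $N$ under the circle action. The map $\chi$ is \emph{quantizable} if it lifts to a diffeomorphism $\tilde\chi$ of $X$ that preserves the connection form. The lift commutes with the circle action, so $T_{\tilde\chi}u=u\circ\tilde\chi$ is a unitary operator on $L^2(M,L^N)$. As in \cite[Section~2.3]{CZ}, the quantization of $\chi$ is
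\begin{equation}\label{UDEF}
U_{\chi,N}=\Pi_NW_N\Pi_N,\qquad W_N:=\sigma_NT_{\tilde\chi},
\end{equation}
where $\sigma_N$ is multiplication by a symbol of order zero, chosen so that $U_{\chi,N}$ is unitary on $H^0(M,L^N)$. In particular $\sigma_N$ is bounded uniformly in $N$. All that we use about $W_N$ is that
\begin{equation}\label{W}
\|W_N\|\le C,\qquad W_N(fu)=(f\circ\chi)\,W_Nu\quad\text{for bounded functions $f$ on $M$.}
\end{equation}
An error of norm $O(N^{-1/2})$ in \eqref{UDEF} would do no harm; see Remark~\ref{rem:ERR}.

\subsection{The sub-mean value inequality}

\begin{lem}\label{lem:MEAN}
There is $r_0>0$ with the following property. For each $q\in M$ and $0<r\le r_0$ there is a probability measure $\nu=\nu_{q,r}$ on $M$ such that
\begin{equation}\label{NU}
c\,r^{-2m}\one_{B(q,r)}\,dV\le d\nu\le Cr^{-2m}\,dV
\end{equation}
and, for every nonzero $s\in H^0(M,L^N)$,
\begin{equation}\label{MEAN}
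\log\|s(q)\|^2_{h^N}\le\int\log\|s\|^2_{h^N}\,d\nu+CNr^2 .
\end{equation}
\end{lem}

\begin{proof}
Cover $M$ by finitely many charts with frames $e_L$, on which $\phi$ has bounded second derivatives and the Euclidean and K\"ahler metrics are comparable. Take a constant $A$ large and then $r_0$ small. For every $q$ and $r\le r_0$, one of the charts then contains the Euclidean ball of radius $Ar$ about $q$, and this ball contains $B(q,r)$. Let $\nu$ be its normalized Lebesgue measure, so that \eqref{NU} holds.

Writing $s=\psi e_L^N$, we have $\log\|s\|_{h^N}^2=\log|\psi|^2-N\phi$. The function $\log|\psi|^2$ is subharmonic. Moreover $|\nu(\phi)-\phi(q)|\le Cr^2$, because the linear term in the Taylor expansion of $\phi$ at $q$ has mean zero. This gives \eqref{MEAN}.
\end{proof}

Taking $r=N^{-1/2}$ and using Jensen's inequality, we obtain $\|s(q)\|_{h^N}^2\le CN^m\|s\|_{L^2}^2$. The evaluation map $s\mapsto s(q)$ has squared norm $\sum_j\|s^N_j(q)\|^2_{h^N}$, so this sum is at most $CN^m$. Since $d_N\ge cN^m$,
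\begin{equation}\label{AVG}
\frac1{d_N}\sum_{j=1}^{d_N}d\mu^N_j\le C\,dV .
\end{equation}

\section{Proof of the variance estimate (Theorem~\ref{theo:VAR})}

The following proposition takes the place of Egorov's theorem. It is proved in Appendix~\ref{sec:INV}.

\begin{prop}[Almost invariance]\label{prop:INV}
For every $j$ and every real Lipschitz function $f$,
\[
\big|\mu^N_j(f\circ\chi)-\mu^N_j(f)\big|\le CN^{-1/2}\|f\|_{\Lip}.
\]
\end{prop}

Subtracting $\bar f$ from $f$ at most doubles its norms, so we may assume that $\bar f=0$. Let $\Lambda\ge2$ be a Lipschitz constant for $\chi$, and put
\[
T:=\left\lceil\frac{\log N}{4\log\Lambda}\right\rceil,\qquad [f]_T:=\frac1T\sum_{t=0}^{T-1}f\circ\chi^t .
\]
We have $\|f\circ\chi^k\|_{\Lip}\le\Lambda^k\|f\|_{\Lip}$ for $k\ge0$, and $\sum_{k=0}^{t-1}\Lambda^k\le\Lambda^t\le N^{1/4}$ for $0\le t<T$. Apply Proposition~\ref{prop:INV} to $f\circ\chi^k$, sum over $k<t$, and average over $t$. The result is
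\[
\big|\mu^N_j([f]_T)-\mu^N_j(f)\big|\le CN^{-1/4}\|f\|_{\Lip}.
\]
By the Cauchy--Schwarz inequality, $\mu^N_j([f]_T)^2\le\mu^N_j([f]_T^2)$. Hence \eqref{AVG} gives
\[
\vcal_N(f)\le C\int_M[f]_T^2\,dV+CN^{-1/2}\|f\|^2_{\Lip}.
\]
Finally, $\chi$ preserves $dV$ and $c_2>1$, so \eqref{DECAY} yields
\[
\int_M[f]_T^2\,dV\le\frac2T\sum_{t=0}^{\infty}\left|\int_M(f\circ\chi^t)f\,dV\right|\le\frac{C\|f\|^2_{C^{0,\beta}}}{\log N}.
\]
Theorem~\ref{theo:VAR} follows. \qed

\section{Proofs of equidistribution of masses and zeros (Theorems~\ref{theo:MASS} and~\ref{theo:ZERO})}

In both proofs we use a second, finer scale
\begin{equation}\label{FINE}
r=r_N:=(\log N)^{-\gamma'},\qquad\text{where }\gamma<\gamma'<\frac1{4m+2\beta}\text{ is fixed.}
\end{equation}
Thus $r/\epsilon_N\to0$. Let $\{p_a\}$ be a maximal subset of $M$ whose points are at mutual distance at least $r$. The balls $B(p_a,r)$ cover $M$, and the balls $B(p_a,r/2)$ are disjoint.

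\subsection{Proof of Theorem~\ref{theo:MASS}}

By \eqref{VOL} and disjointness, each point of $M$ lies in at most $K$ of the balls $B(p_a,2r)$, with $K$ independent of $r$. Define a partition of unity by
\[
g_a:=\max\{2r-d(\cdot,p_a),0\},\qquad G:=\sum_ag_a,\qquad f_a:=g_a/G .
\]
We have $r\le G\le2Kr$. The function $f_a$ vanishes outside $B(p_a,2r)$ and is at least $1/(2K)$ on $B(p_a,r)$, so $\bar f_a\ge cr^{2m}$.

For signs $\xi_a=\pm1$, put $F_\xi=\sum_a\xi_af_a$. Then $|F_\xi|\le1$. Both $G$ and $\sum_a\xi_ag_a$ are $2K$-Lipschitz, so their quotient $F_\xi$ is $(4K/r)$-Lipschitz. Since $\min\{1,t\}\le t^\beta$, it follows that
\[
\|F_\xi\|_{\Lip}\le Cr^{-1},\qquad\|F_\xi\|_{C^{0,\beta}}\le Cr^{-\beta}.
\]
Choose the signs independently and uniformly at random. The cross terms in $\vcal_N(F_\xi)$ have mean zero, so Theorem~\ref{theo:VAR} gives
\begin{equation}\label{SIGNS}
\sum_a\vcal_N(f_a)=\mathbb E\,\vcal_N(F_\xi)\le\frac{Cr^{-2\beta}}{\log N}+\frac{Cr^{-2}}{N^{1/2}}\le\frac{Cr^{-2\beta}}{\log N}.
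\end{equation}
Set $\delta_{N,j}:=\max_a|\mu^N_j(f_a)/\bar f_a-1|$, and define $\kappa>0$ by $3\kappa=1-(4m+2\beta)\gamma'$. Bounding the maximum of the squares by their sum, we get
\[
\frac1{d_N}\sum_{j=1}^{d_N}\delta_{N,j}^2\le Cr^{-4m}\sum_a\vcal_N(f_a)\le C(\log N)^{-3\kappa}.
\]
By Chebyshev's inequality, the set $\Gamma:=\{(N,j):\delta_{N,j}\le(\log N)^{-\kappa}\}$ omits at most $C(\log N)^{-\kappa}d_N$ indices $j$ for each $N$. So it has density one.

Now take any ball $B(p,t)$, and let $f$ be the sum of those $f_a$ that do not vanish identically on it. Then
\[
\one_{B(p,t)}\le f\le\one_{B(p,t+4r)},\qquad|\mu^N_j(f)-\bar f\,|\le\delta_{N,j}\bar f .
\]
For $(N,j)\in\Gamma$, the choices $t=\epsilon_N-4r$ and $t=\epsilon_N$ give
\begin{align*}
(1-\delta_{N,j})\Vol(B(p,\epsilon_N-4r))&\le\mu^N_j(B(p,\epsilon_N))\\
&\le(1+\delta_{N,j})\Vol(B(p,\epsilon_N+4r)).
\end{align*}
As $\delta_{N,j}\to0$ along $\Gamma$ and $r/\epsilon_N\to0$, Theorem~\ref{theo:MASS} follows from \eqref{VOL}. \qed

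\subsection{Proof of Theorem~\ref{theo:ZERO}}

Let $\Gamma$ be the set given by Theorem~\ref{theo:MASS} with the exponent $\gamma'$ in place of $\gamma$. It does not depend on $p$. For $(N,j)\in\Gamma$ with $N$ large, the mean of $\|s_j^N\|^2_{h^N}$ over each ball of radius $r$ exceeds $1/2$. Hence $s=s^N_j$ satisfies
\begin{equation}\label{POINT}
\text{every ball of radius $r$ contains a point $q$ with }\|s(q)\|^2_{h^N}\ge\tfrac12 .
\end{equation}
This is the only consequence of the dynamics that we need.

\begin{lem}\label{lem:LOG}
Let $s\in H^0(M,L^N)$ satisfy $\|s\|_{L^2}=1$ and \eqref{POINT}. Then, for every $p\in M$ and every $t\ge r$,
\[
\int_{B(p,t)}\big|\log\|s\|^2_{h^N}\big|\,dV\le CNr^2t^{2m}.
\]
\end{lem}

We first deduce the theorem. Fix $p$ and a smooth $(m-1,m-1)$-form $\eta$ with compact support in $\B$, and write $\epsilon=\epsilon_N$. Pulling back \eqref{PL} and pairing with $\eta$, we find
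\[
\Big(\frac1{N\epsilon^2}D^{p*}_\epsilon[Z_s],\,\eta\Big)
=\int_\B\frac{D^{p*}_\epsilon\omega}{\epsilon^2}\wedge\eta
+\frac{i}{2\pi N\epsilon^2}\int_\B\log\|s(\epsilon z)\|^2_{h^N}\,\ddbar\eta .
\]
By \eqref{NORMAL}, the first term is $\int_\B\omega^p_0\wedge\eta+O(\epsilon^2)$. For the second, note that $D^p_\epsilon\B\subset B(p,A\epsilon)$ for a constant $A\ge1$. A change of variables and Lemma~\ref{lem:LOG} bound its modulus by
\[
\frac{C\|\eta\|_{C^2}}{N\epsilon^{2m+2}}\int_{B(p,A\epsilon)}\big|\log\|s\|^2_{h^N}\big|\,dV
\le C\|\eta\|_{C^2}\,\frac{r^2}{\epsilon^2},
\]
where the constants may depend on the chart. Since $r/\epsilon\to0$, Theorem~\ref{theo:ZERO} follows. \qed

\begin{proof}[Proof of Lemma~\ref{lem:LOG}]
For each $a$, choose $q\in B(p_a,r)$ as in \eqref{POINT}, and let $\nu=\nu_{q,2r}$ be the measure of Lemma~\ref{lem:MEAN}. For $x>0$ we have $|\log x|\le x-\log x$. Together with \eqref{NU} and \eqref{MEAN}, this gives
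\begin{align*}
\int\big|\log\|s\|^2_{h^N}\big|\,d\nu
&\le\int\|s\|^2_{h^N}\,d\nu-\int\log\|s\|^2_{h^N}\,d\nu\\
&\le Cr^{-2m}+\log2+CNr^2\le CNr^2 .
\end{align*}
The last step holds because $Nr^{2m+2}\to\infty$ by \eqref{FINE}. Since $B(p_a,r)\subset B(q,2r)$, the lower bound in \eqref{NU} shows that
\[
\int_{B(p_a,r)}\big|\log\|s\|^2_{h^N}\big|\,dV\le CNr^{2m+2}.
\]
If $B(p_a,r)$ meets $B(p,t)$, then $B(p_a,r/2)\subset B(p,3t)$. By disjointness there are at most $C(t/r)^{2m}$ such indices $a$. Summing over them proves the lemma.
\end{proof}

\appendix

\section{Almost invariance of the mass}\label{sec:INV}

\begin{proof}[Proof of Proposition~\ref{prop:INV}]
Write $s=s^N_j$, $U=U_{\chi,N}$, $W=W_N$, $\Pi=\Pi_N$ and $g=f\circ\chi$. We have $Us=\lambda s$ with $|\lambda|=1$, and $U^*s=\bar\lambda s$ by unitarity. Put
\[
v:=fs-\Pi(fs),\qquad w:=gs-\Pi(gs).
\]
Since $s$ is holomorphic, $\dbar(fs)=\dbar f\otimes s$ has $L^2$ norm at most $C\Lip(f)$. The same holds for $gs$, because $\Lip(g)\le C\Lip(f)$. So \eqref{HORM} gives
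\begin{equation}\label{VW}
\|v\|_{L^2}+\|w\|_{L^2}\le CN^{-1/2}\Lip(f).
\end{equation}
By \eqref{UDEF},
\begin{align*}
\langle W(fs),s\rangle&=\langle U\Pi(fs),s\rangle+\langle Wv,s\rangle=\lambda\,\mu^N_j(f)+\langle Wv,s\rangle,\\
\langle Ws,gs\rangle&=\langle Us,gs\rangle+\langle Ws,w\rangle=\lambda\,\mu^N_j(g)+\langle Ws,w\rangle .
\end{align*}
The two left-hand sides are equal, because $W(fs)=g\,Ws$ by \eqref{W} and $g$ is real. Therefore
\[
|\mu^N_j(g)-\mu^N_j(f)|\le\|W\|\,\big(\|v\|_{L^2}+\|w\|_{L^2}\big),
\]
and \eqref{W} and \eqref{VW} complete the proof.
\end{proof}

\begin{rem}\label{rem:ERR}
If the unitary operator $U_{\chi,N}$ satisfies \eqref{UDEF} only up to an error of norm $O(N^{-1/2})$, the two identities above change by $O(N^{-1/2}\|f\|_\infty)$, and all the results remain valid.

This covers the convention of \cite{Z97}, in which $\sigma_N$ is replaced by a pseudodifferential operator $A$ of order zero on $X$ that commutes with the circle action. Indeed, let $\Pi$ now denote the Szeg\H{o} projector of $X$, and let $\sigma\in C^\infty(M)$ be the principal symbol of the Toeplitz operator $\Pi A\Pi$. Then $\Pi(A-\sigma)(A-\sigma)^*\Pi$ has vanishing principal symbol, so it has order $-1$ \cite{BG81}. Hence $\|\Pi_N(A-\sigma)\|=O(N^{-1/2})$.
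\end{rem}

\end{document}
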